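# Multivariate Heteroskedastic Mean Estimation: Adaptation to Eigenvalues and the Price of Eigenvectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a common mean from $n$ independent Gaussian vectors in $\mathbb R^d$, each with its own unknown covariance matrix. For $d=1$, an empirical Bayes estimator is known to compete with an oracle that knows the distribution of the variances. We investigate how far this extends to $d\ge2$.

For arbitrary covariances, we give a tuning-free estimator that competes with an oracle knowing the distribution of the *eigenvalues*. The cost in sample size is linear in $d$, up to logarithmic factors. An oracle that also knows the distribution of the *eigenvectors* cannot be matched so cheaply. If the condition numbers are at most $\kappa$, the optimal cost is $\widetilde\Theta(\kappa^{5/4})$ in every fixed dimension $d\ge5$, and $\widetilde\Theta(d\kappa)$ when $d\ge\kappa$ is large. Both are attained in polynomial time. The same algorithm nearly matches the best weighted average, in any dimension, whenever no covariance is dominated by a single direction.

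## 1 Introduction

Measurements of one quantity often come from sources of unequal and unknown precision. When the quantity is a vector, a source can also be precise in some directions and poor in others. The basic model consists of independent observations
$$X_i\sim\mathcal N(\mu,\Sigma_i),\qquad i\in[n],$$
where $\mu\in\mathbb R^d$ is the target and the positive definite matrices $\Sigma_i$ are unknown.

For $d=1$ the problem is well understood. Write $G_n=\frac1n\sum_i\delta_{\Sigma_i}$ and $f_{\mu,G}=\mathbb E_{\Sigma\sim G}\,\mathcal N(\mu,\Sigma)$. With $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$, the Hellinger modulus of continuity is
$$\omega_G(t)=\sup\{\|v\|:H^2(f_{0,G},f_{v,G})\le t\}.$$
Given $n$ i.i.d. samples from $f_{\mu,G}$, even an oracle that knows $G$ incurs an error of order $\omega_G(1/n)$. Han, Shetty and Shkrob (2026) proved that for $d=1$ the empirical Bayes profile MLE satisfies
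$$|\widehat\mu-\mu|\le C\,\omega_{G_n}\Big(\frac{\mathrm{polylog}(n,\sigma_{\max}/\sigma_{\min})}{n}\Big).\tag{1}$$
They left the multivariate case open. Their proof goes through density estimation, whose error grows exponentially with $d$. Existing near-optimal results for $d\ge2$ concern spherical covariances or a single worst-case model. We therefore ask:

> Which features of the unknown covariance matrices can an estimator adapt to, and at what price?

The answer separates eigenvalues from eigenvectors. To adapt to eigenvalues, we look for a point about which the data appear symmetric. For a unit vector $u$, let $\Pi_u=I-uu^\top$. A *cylinder* is a set
$$U=\{x:\langle u,x-z\rangle\in \mathsf I,\ \|\Pi_u(x-z)\|\in \mathsf J\},$$
where $z\in\mathbb R^d$ and $\mathsf I,\mathsf J$ are closed intervals. Let $N(U)$ be the number of observations in $U$, and define
$$\widehat\mu^{\rm cyl}\in\operatorname*{arg\,min}_{\theta\in\mathbb R^d}\ \sup_{U}\Big|\sqrt{N(U)}-\sqrt{N(2\theta-U)}\Big|.\tag{2}$$
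The objective takes finitely many values, so the minimum is attained.

### 1.1 Main results

Let $\lambda_1(\Sigma)\ge\dots\ge\lambda_d(\Sigma)$ denote eigenvalues. Write $G'\in\mathcal B_\varepsilon(G)$ if $\Sigma\sim G$ and $\Sigma'\sim G'$ can be coupled so that $|\log\lambda_j(\Sigma')-\log\lambda_j(\Sigma)|\le\varepsilon$ for all $j$, almost surely. The *eigenvalue modulus* is
$$\omega^\varepsilon_G(t)=\sup_{G'\in\mathcal B_\varepsilon(G)}\omega_{G'}(t).$$
It is the two-point benchmark for an oracle that knows the joint law of the eigenvalues up to a factor $e^\varepsilon$. Our first result allows $\Sigma_i\sim G_i$, which covers both fixed and i.i.d. covariances.

**Theorem 1.1.** *Let $X_i\sim f_{\mu,G_i}$ be independent and $G=\frac1n\sum_iG_i$. Suppose $G$-almost every matrix has condition number at most $\kappa$, and put $L=\log(end\kappa)$. For every $\varepsilon\in(0,1]$, with probability at least $1-\delta$,*
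$$\|\widehat\mu^{\rm cyl}-\mu\|\le\frac12\,\omega_G^\varepsilon\Big(\frac{CL^5\,(dL+\log(1/\delta))}{\varepsilon^3\,n}\Big).$$

The estimator uses none of $\varepsilon,\kappa,\delta$. The dependence on $\kappa$ is polylogarithmic, and the scales of the $\Sigma_i$ are unrestricted. For $d=1$ the proof gives $\omega_G$ in place of $\omega_G^\varepsilon$, so the theorem is a multivariate version of (1). The factor $d$ is necessary already when $\Sigma_i\equiv I$.

**Corollary 1.1.** *Let the observations be i.i.d. from $f_{\mu,G}$, with $G$ and $L$ as above, and put $r=\frac12\omega_G^\varepsilon(\frac1{4n_0})$. If $n\ge C\varepsilon^{-3}L^5(dL+\log\frac1\delta)\,n_0$, then $\|\widehat\mu^{\rm cyl}-\mu\|\le r$ with probability at least $1-\delta$. Conversely, for every $r'<r$, every estimator based on $n_0$ observations has error exceeding $r'$ with probability at least $1/4$, for some $\mu$ and some $G'\in\mathcal B_\varepsilon(G)$.*

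The converse is Le Cam's two-point bound, since $\mathrm{TV}(P^{\otimes n_0},Q^{\otimes n_0})\le\sqrt{n_0}\,H(P,Q)$. Thus one estimator is nearly minimax for every eigenvalue profile at once.

Our second result is algorithmic and dimension-free. Relabel the observations so that $t_i=\operatorname{tr}\Sigma_i$ is nondecreasing. If the $t_i$ were known, the best average with scalar weights would have mean squared error $(\sum_i1/t_i)^{-1}$. The cost of not knowing them is governed by
$$\chi=\max_i\frac{\lambda_1(\Sigma_i)}{\lambda_2(\Sigma_i)+\dots+\lambda_d(\Sigma_i)}.$$

**Theorem 1.2.** *Let $d\ge2$, $L=\log(100n/\delta)$ and $q_0=\lceil CL^{10}(1+\chi)^{1/4}\rceil$. There is an estimator $\widehat\mu^{\rm ms}$, computable from the data and $\delta$ in $\mathrm{poly}(n,d,L)$ time, such that with probability at least $1-\delta$,*
$$\|\widehat\mu^{\rm ms}-\mu\|^2\le\frac{CL^{13}(1+\chi)^{1/4}}{\sum_{i\ge q_0}1/t_i}.$$
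*The power $\chi^{1/4}$ in the numerator cannot be improved in any dimension $d\ge2$.*

For example, suppose no $\Sigma_i$ has more than $99\%$ of its trace in one direction. Then, apart from logarithmic factors and the $q_0$ best observations, unknown covariances cost nothing relative to the weighted average.

Finally we consider the literal analogue of (1). The *price of adaptation* $\mathsf P(n,d,\kappa)$ is the infimum of all $\mathsf P$ for which some estimator satisfies $\|\widehat\mu-\mu\|\le\omega_{G_n}(\mathsf P/n)$ with probability at least $0.9$, for all $\mu$ and all $\Sigma_1,\dots,\Sigma_n$ with condition numbers at most $\kappa$. The triangle inequality gives $\omega_G(j^2t)\ge j\,\omega_G(t)$ for $j\in\mathbb N$. Allowing a constant in front of the modulus therefore changes the price only by a constant factor.

**Theorem 1.3.** *(a) For $d\ge2$, $\kappa\ge\kappa_0(d)$ and $n\ge\kappa^2$,*
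$$\mathsf P(n,d,\kappa)\ge c_d\,\kappa^{\min\{d,5\}/4}/\log^3\kappa.$$
*(b) There are universal constants $d_0,c>0$ such that $\mathsf P(n,d,\kappa)\ge c\,d\kappa$ whenever $d\ge d_0$, $\kappa\le d$ and $n\ge d^2$.*

In the instances for (a), all eigenvalues are within a factor $\mathrm{poly}(n)$ of each other. Taking $\kappa=\sqrt n$ shows that no estimator satisfies (1) in any dimension $d\ge2$. Some weakening of the oracle, as in Theorem 1.1, is unavoidable.

**Corollary 1.2.** *For $d\ge2$, the estimator $\widehat\mu^{\rm ms}$ gives*
$$\mathsf P(n,d,\kappa)\le C\,d\kappa\,(1+\kappa/d)^{1/4}\log^{13}(en).$$
*Hence, for $n\ge\max\{d,\kappa\}^2$ and up to polylogarithmic factors in $n$, the price is $\kappa^{5/4}$ for each fixed $d\ge5$, and $d\kappa$ for $d\ge\max\{d_0,\kappa\}$.*

### 1.2 Outline of the proof

**Spinning.** The density $f_{0,G}$ can be very rough, but we never estimate it. Let $u$ be the direction of the error of (2). We rotate each covariance at random around $u$ and slightly dilate the orthogonal directions. This nearly preserves eigenvalues and commutes with translation along $u$. The resulting mixture depends on only two coordinates, and its slices are nearly piecewise polynomials of low degree. Cylinders therefore detect its Hellinger distance to a translate.

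**Kernel selection.** For Theorem 1.2 we run mean shift with kernels shaped like tubes, and certify each output by its Hessian. To prove that a good tube exists, we maximize a penalized count over all tubes. The first-order conditions force both curvature in every direction and a bounded aspect ratio.

**Hidden orientations.** For Theorem 1.3 we give each informative observation a thin covariance with an independent random orientation. The set of orientations reveals $\mu$ to the oracle. To the learner, these observations look spherical, and long needle-shaped observations mask them further. The two effects contribute $\kappa$ and $\kappa^{1/4}$, respectively.

Throughout, $C,c$ and the constants in $\lesssim$ are universal unless stated otherwise. We apply $H^2$ to finite measures, and use its subadditivity and the bound $H^2(p,q)\le\|p-q\|_1$.

## 2 Related work

**Heteroskedastic mean estimation.** The univariate problem was studied by Chierichetti et al. (2014), Liang and Yuan (2020), Pensia et al. (2022), Devroye et al. (2023) and Compton and Valiant (2024). Our masking construction builds on the two-variance lower bound of Liang and Yuan.

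For spherical covariances, the known-variance rate is nearly attainable when $d\gtrsim\log n$ (Chierichetti et al., 2014), and even when $d=2$ (Compton and Valiant, 2024). Theorem 1.2 identifies the degree of anisotropy at which this breaks down.

The closest work on general covariances is Diakonikolas et al. (2025). They assume that $m\ge d\cdot\mathrm{polylog}(n)$ of the matrices satisfy $\Sigma_i\preceq I$. In polynomial time they obtain, up to logarithms, the error $\sqrt{d/m}$ plus the univariate minimax rate, which is $(n/m^4)^{1/6}$ for $m\ge n^{1/4}$. This is optimal in the worst case over that class, but does not adapt to the other eigenvalues. When $\chi=O(1)$, Theorem 1.2 removes the univariate term.

**Adaptive location estimation.** The modulus is due to Donoho and Liu (1991). Compton and Valiant (2025) nearly attain it for univariate mixtures of symmetric log-concave laws, and show that it is unattainable for general symmetric unimodal laws. See also Wang and Gao (2026), and Compton and Schramm (2026) for regression with scalar noise.

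Estimation by minimum asymmetry goes back to Schuster and Narvarte (1973), and (2) extends the interval tests of Compton and Valiant (2025). Step 5 below is a version of the reverse data processing argument of Bhatt et al. (2021) and Pensia et al. (2023), which Compton and Li (2026) apply to piecewise polynomials. The new ingredient in Theorem 1.1 is the spinning reduction, which makes these univariate tools applicable.

**Computation.** Mean shift is due to Fukunaga and Hostetler (1975). Diakonikolas et al. (2025) also use Gaussian reweighting, together with a recursion on subspaces. Devroye et al. (2023) adapt to the scale through confidence intervals, as our certificates do.

## 3 The Eigenvalue Oracle: Proof of Theorem 1.1

### 3.1 From empirical to population symmetry

**Lemma 3.1.** *With probability at least $1-\delta$, every cylinder $U$ satisfies*
$$\big|\sqrt{N(U)}-\sqrt{nf_{\mu,G}(U)}\big|\le t:=C\sqrt{d\log(en)+\log(1/\delta)}.$$

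*Proof.* Let $N'$ count an independent copy $X_1',\dots,X_n'$ of the sample. For fixed $U$ and $\lambda=nf_{\mu,G}(U)>0$, we have $\mathbb E(\sqrt{N'}-\sqrt\lambda)^2\le\operatorname{Var}(N')/\lambda\le1$. So $|\sqrt{N'}-\sqrt\lambda|\le2$ with probability at least $3/4$, and the failure probability is at most $\frac43\mathbb P(\sup_U|\sqrt N-\sqrt{N'}|>t-2)$.

Condition on the unordered pairs $\{X_i,X_i'\}$. Then $N-N'$ is a Rademacher sum whose squared coefficients total at most $N+N'$. Also $|\sqrt N-\sqrt{N'}|\le|N-N'|/\sqrt{N+N'}$. Hoeffding's inequality gives the bound $2e^{-(t-2)^2/2}$ for each $U$.

Membership of a point in a cylinder is determined by the signs of four polynomials of bounded degree in $2d+4$ parameters. Any $M$ polynomials of bounded degree in $p$ variables have at most $(CM)^p$ sign patterns (Warren, 1968; Goldberg and Jerrum, 1995). A union bound over $(Cn)^{2d+4}$ subsets finishes the proof. ∎

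By central symmetry, the objective in (2) is at most $2t$ at $\mu$, and hence at $\widehat\mu^{\rm cyl}$. Put $w=2(\widehat\mu^{\rm cyl}-\mu)$. Symmetry also gives $f_{\mu,G}(2\widehat\mu^{\rm cyl}-U)=f_{\mu,G}(U-w)$. Therefore $P=f_{0,G}$ satisfies
$$\big(\sqrt{P(U)}-\sqrt{P(U-w)}\big)^2\le\eta\quad\text{for all cylinders }U,\tag{3}$$
with $\eta=16t^2/n$. Theorem 1.1 now follows from a deterministic lemma.

**Lemma 3.2.** *If (3) holds with $\eta\ge1/n$, then some $G'\in\mathcal B_\varepsilon(G)$ satisfies*
$$H^2(f_{0,G'},f_{w,G'})\le C\varepsilon^{-3}L^5\eta.$$

We may assume $n\ge4$ and $w=hu$ with $h>0$ and $\|u\|=1$. Write $\Pi=\Pi_u$. For $Z\sim P$, put $a=\langle u,Z\rangle$ and $b=\|\Pi Z\|$. We first treat $d\ge2$.

### 3.2 Spinning the covariance distribution

**Step 1: very small components.** Let $\mathsf I=[-h/n,h/n]$. Every centered normal density is at most $1/(4|x|)$ at $x$, so $P(a\in\mathsf I-h)\le1/n$. By (3), $P(a\in\mathsf I)\le4\eta$. A component with $\lambda_1\le h^2/n^2$ gives this event probability at least $1/2$. Such components therefore have total weight at most $8\eta$.

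Remove them from $G$. They will be restored unchanged in $G'$, at a cost of at most $16\eta$ in $H^2$. The remaining subprobability measure, still called $G$, satisfies (3) with $C\eta$ in place of $\eta$. All its eigenvalues are at least $\sigma^2:=h^2/(n^2\kappa)$.

**Step 2: construction of $G'$.** Let $k=\lceil CL/\varepsilon^2\rceil$. Let $\xi$ be a Gamma variable with shape $k$ and mean $1$, and let $O$ be an independent Haar orthogonal transformation of $u^\perp$. Put
$$T=uu^\top+\xi^{-1/2}O\Pi,$$
and let $G^*$ be the law of $T\Sigma T^\top$, with $\Sigma\sim G$ independent of $T$.

The event $\mathcal E=\{|\log\xi|\le\varepsilon\}$ has probability at least $1-1/n$. On $\mathcal E$, the Courant–Fischer theorem shows that each eigenvalue changes by a factor in $[e^{-\varepsilon},e^\varepsilon]$. Define $G'$ like $G^*$, but with $T$ replaced by $I$ off $\mathcal E$. Since $\|f_{0,G'}-f_{0,G^*}\|_1\le2/n$, it suffices to bound the Hellinger distance for $G^*$.

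The law of $TZ$ is $f_{0,G^*}$. The direction of $\Pi TZ$ is uniform and independent of the pair $(a,y)$, where $y=\|\Pi TZ\|^{-2}=\xi/b^2$. With respect to $da\,dy/y$, this pair has density $q_y(a)$, determined by
$$\int_{\mathsf I}q_y=\mathbb E\big[W(yb^2)\mathbf 1\{a\in\mathsf I\}\big],\qquad W(x)=\frac{(kx)^ke^{-kx}}{(k-1)!}\le\sqrt k.$$
Consequently,
$$H^2(f_{0,G^*},f_{w,G^*})=\int_0^\infty\!\!\int_{\mathbb R}\big(\sqrt{q_y(a)}-\sqrt{q_y(a-h)}\big)^2\,da\,\frac{dy}y.\tag{4}$$

Since $W$ is unimodal, $W(yb^2)=\int_0^{\sqrt k}\mathbf 1\{b\in\mathsf J_s\}\,ds$ for some intervals $\mathsf J_s$. Subadditivity of $H^2$ and (3) then give, for every $y$ and every interval $\mathsf I$,
$$\Big(\sqrt{\textstyle\int_{\mathsf I}q_y}-\sqrt{\textstyle\int_{\mathsf I-h}q_y}\Big)^2\le C\sqrt k\,\eta.\tag{5}$$

**Step 3: truncation.** Let $M=n^2\sqrt{\kappa d}$. We claim that the part of (4) outside
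$$|a|\le Mh,\qquad h/M\le y^{-1/2}\le Mh\tag{6}$$
is $O(1/n)$. We may work on $\mathcal E$ and bound the $L_1$ distance.

The event $y^{-1/2}<h/M$ has probability $O(h/(M\sigma))=O(1/n)$ under both laws. The rest of the complement of (6) lies in $\{\|x\|>Mh\}$. Condition on $\Sigma$ and $T$, and put $s^2=\lambda_1(\Sigma)$. The two Gaussian laws are at $L_1$ distance $O(h\sqrt\kappa/s)$. By Markov's inequality, each gives this set mass $O(s\sqrt d/(Mh))$. The geometric mean of these two bounds is $O(1/n)$, which proves the claim.

### 3.3 The slices are nearly piecewise polynomial

**Step 4: approximation.** For fixed $y$, the function $q_y$ is a nonnegative mixture of functions
$$a^{2j}e^{-a^2/(2\tau^2)},\qquad0\le j\le k,\quad\tau\ge\sigma.\tag{7}$$
Indeed, multiplying the density of $\mathcal N(0,\Sigma)$ by $e^{-kyb^2}$ gives a multiple of a centered Gaussian density with precision $\Sigma^{-1}+2ky\Pi$. Under this law, $a$ has variance $\tau^2\ge1/(u^\top\Sigma^{-1}u)\ge\sigma^2$. Moreover $\Pi Z=a\alpha+V$, where $\alpha$ is a fixed vector and $V$ is a centered Gaussian vector independent of $a$. Expanding in an eigenbasis of the covariance of $V$ shows that $\mathbb E_V\|a\alpha+V\|^{2k}$ is a polynomial in $a^2$, of degree at most $k$, with nonnegative coefficients. This proves the claim.

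Let $K=Ck$. By the $\chi^2$ tail bound, each function in (7) has at most a $1/n$ fraction of its mass in $|a|>\tau\sqrt K$. Cut $[-2Mh,2Mh]$ at the points $\pm2^i\sigma$, $i\ge0$. This gives $O(L)$ pieces. On each piece, approximate each function in (7) as follows.

- If the piece lies in $|a|\le2\tau\sqrt K$, replace $e^{-x}$, where $x=a^2/(2\tau^2)\le2K$, by its Taylor polynomial of even degree $O(K)$. This polynomial is nonnegative, and the degree can be chosen to give relative error at most $1/n$.
- Otherwise the piece lies in $|a|\ge\tau\sqrt K$, and we replace the function by zero.

Mixing these approximations gives a nonnegative piecewise polynomial $p_y$, with $O(L)$ pieces and degree $O(k)$, such that
$$\int_{-2Mh}^{2Mh}|p_y-q_y|\le\frac2n\int q_y\le2\sqrt k\,\eta.\tag{8}$$
In particular, (5) also holds for $p_y$ when $\mathsf I\subseteq[-Mh,Mh]$.

**Step 5: from intervals to Hellinger distance.** On $[-Mh,Mh]$, put $p=p_y$, $\tilde p=p_y(\cdot-h)$ and $r=(p-\tilde p)/(p+\tilde p)$. Cut at the breakpoints of $p$ and $\tilde p$. Cut also at the isolated zeros of $p-\tilde p\pm2^{-j}(p+\tilde p)$, for $1\le j\le\lceil\log_2n\rceil$. This gives $O(kL^2)$ intervals. On each of them, either $|r|\le1/n$, or $r$ has constant sign and $\varrho\le|r|\le2\varrho$ for some $\varrho$.

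We use the pointwise bound $(\sqrt p-\sqrt{\tilde p})^2\le r^2(p+\tilde p)$. Intervals of the first kind contribute $O(\sqrt k/n^2)$ in total. On an interval $\mathsf I$ of the second kind,
$$\int_{\mathsf I}(\sqrt p-\sqrt{\tilde p})^2\le4\varrho^2\int_{\mathsf I}(p+\tilde p)\le4\,\frac{\big(\int_{\mathsf I}(p-\tilde p)\big)^2}{\int_{\mathsf I}(p+\tilde p)}\le8\Big(\sqrt{\textstyle\int_{\mathsf I}p}-\sqrt{\textstyle\int_{\mathsf I}\tilde p}\Big)^2\lesssim\sqrt k\,\eta.$$
Together with (8), this bounds the inner integral of (4) over $|a|\le Mh$ by $O(k^{3/2}L^2\eta)$. In the region (6), $\log y$ ranges over an interval of length $O(L)$. Hence (4) is $O(k^{3/2}L^3\eta)=O(\varepsilon^{-3}L^5\eta)$.

For $d=1$, take $G'=G$. There is a single slice, namely the density of $Z$, and the same argument applies without Step 2. This proves Lemma 3.2. ∎

## 4 Efficient Estimation: Proof of Theorem 1.2

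Here $L=\log(100n/\delta)$. We prove the upper bound; sharpness is shown in Appendix A.3.

### 4.1 The algorithm

A *candidate* consists of indices $j,k,l,l'$ with $l\ne l'$, and an integer $s$ with $|s|\le CL^2$. It determines
$$R=e^{s/L}\|X_l-X_{l'}\|,\qquad S=R^2I+(X_k-X_j)(X_k-X_j)^\top.$$
For each candidate, work in the *whitened coordinates* $x\mapsto S^{-1/2}x$, and put
$$\widehat F(\theta)=\sum_ie^{-\|X_i-\theta\|^2/2},\qquad\nu=C_1\sqrt{L(\widehat F(X_j)+L)}.$$

1. Start at $\theta=X_j$. Repeat $\theta\leftarrow\theta+\frac1n\nabla\widehat F(\theta)$ until $\|\nabla\widehat F(\theta)\|\le1$.
2. Let $\widehat\beta=\lambda_{\min}(-\nabla^2\widehat F(\theta))-\nu$.
3. If $\widehat\beta>0$ and $\|\theta-X_j\|\le1$, assign the radius $\rho=\|S\|^{1/2}(1+\nu)/\widehat\beta$. Otherwise set $\rho=\infty$.

The output $\widehat\mu^{\rm ms}$ is the point $\theta$ with the smallest radius, mapped back to the original coordinates. Since $\|\nabla^2\widehat F\|\le n$, each step increases $\widehat F$ by at least $1/(2n)$. So each run takes at most $2n^2$ steps, and the total time is polynomial.

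### 4.2 The radii are valid certificates

For any positive definite $S$, define
$$B_i=(I+S^{-1/2}\Sigma_iS^{-1/2})^{-1},\qquad D_i(S)=(\det B_i)^{1/2},$$
$$\Lambda(S)=\sum_iD_i(S),\qquad\beta(S)=\lambda_{\min}\Big(\sum_iD_i(S)B_i\Big).$$
Let $v$ denote $\theta-\mu$ in whitened coordinates. For deterministic $S$ and $\theta$, the expectation of $\widehat F(\theta)$ is
$$F(\theta)=\sum_iD_ie^{-v^\top B_iv/2}\le\Lambda(S).$$
Put $M_\theta=\sum_iD_ie^{-v^\top B_iv/2}B_i$. Since $0\preceq B_ivv^\top B_i\preceq\|v\|^2B_i$, differentiation gives
$$\nabla F=-M_\theta v,\qquad(1-\|v\|^2)M_\theta\preceq-\nabla^2F\preceq M_\theta.\tag{9}$$

**Lemma 4.1.** *With probability at least $1-\delta/2$, the following holds for every candidate. On the whitened unit ball around $X_j$, both $\|\nabla\widehat F-\nabla F\|$ and $\|\nabla^2\widehat F-\nabla^2F\|$ are at most $\nu$. Moreover $\nu\lesssim\sqrt{L(\Lambda(S)+L)}$.*

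*Proof.* Condition on the at most four observations that define the candidate. Their terms change $\widehat F$, $F$ and the first two derivatives by $O(1)$. Move $X_j$ to the origin. In the direct sum of the tensor powers of $\mathbb R^d$, put
$$\Phi(x)=e^{-\|x\|^2/2}\bigoplus_{r\ge0}\frac{x^{\otimes r}}{\sqrt{2^rr!}},\qquad\Psi(\theta)=e^{-\|\theta\|^2/2}\bigoplus_{r\ge0}\frac{2^{r/2}\theta^{\otimes r}}{\sqrt{r!}}.$$
Then $\langle\Phi(x),\Psi(\theta)\rangle=e^{-\|x-\theta\|^2/2}$ and $\|\Phi(x)\|^2=e^{-\|x\|^2/2}$. Also
$$\langle\Psi(\theta),\Psi(\theta')\rangle=e^{2\langle\theta,\theta'\rangle-\|\theta\|^2/2-\|\theta'\|^2/2}.$$
Differentiating this identity shows that $\Psi$ and its first two derivatives along unit directions have norm $O(1)$ on the unit ball.

For independent Hilbert-valued $Y_i$ with $\|Y_i\|\le1$, Bernstein's inequality (Pinelis, 1994) states that
$$\Big\|\sum_i(Y_i-\mathbb EY_i)\Big\|\lesssim\Big(x\sum_i\mathbb E\|Y_i\|^2\Big)^{1/2}+x$$
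with probability at least $1-2e^{-x}$. Apply it to $Y_i=\Phi(X_i)$ with $x=CL$, and take a union bound over candidates. The deviations of the value, gradient and Hessian are then all $O(\sqrt{LF(X_j)}+L)$. In particular $\widehat F(X_j)+L\asymp F(X_j)+L$. Both claims follow for $C_1$ large. ∎

**Lemma 4.2.** *On the event of Lemma 4.1, every candidate's output is within Euclidean distance $\rho$ of $\mu$. If a candidate satisfies $\|X_j-\mu\|\le R/10$ in the original coordinates and $\beta(S)\ge C\sqrt{L(\Lambda(S)+L)}$, then*
$$\rho^2\lesssim\frac{\|S\|\,L\,(\Lambda(S)+L)}{\beta(S)^2}.$$

*Proof.* If $\rho<\infty$, then (9) gives $M_\theta\succeq\widehat\beta I$ and $\|M_\theta v\|\le1+\nu$. Hence $\|v\|\le(1+\nu)/\widehat\beta$, which is the first claim.

For the second claim, write $\beta=\beta(S)$ and note that $\beta\ge20\nu$. Initially $\|v\|\le1/10$. While this holds, $0.99\beta I\preceq M_\theta\preceq nI$, and the next iterate satisfies
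$$\|v_{\rm new}\|\le(1-0.99\beta/n)\|v\|+\nu/n\le1/10.$$
At termination, (9) therefore gives $\widehat\beta\ge0.98\beta-2\nu\ge\beta/2$. ∎

### 4.3 A good kernel exists

Let $q$ minimize $t_q/q$ over $q_0\le q\le n$; if $q_0>n$ there is nothing to prove. Rescale so that $t_q=1/200$. For $i\le q$ and $S\succeq I$, we have $D_i(S)\ge e^{-1/400}$ and $B_i\succeq\frac{200}{201}I$. Thus
$$\Lambda(S)\ge\beta(S)\ge q/2\qquad\text{whenever }S\succeq I.\tag{10}$$
Put $\gamma=1/(6L)$. Over all tubes $S=\ell^2uu^\top+R^2\Pi_u$ with $\ell\ge R\ge1$, define
$$\mathcal A=\max\ \frac{\Lambda(S)}{\ell^{1-\gamma}R^{1-3\gamma}}\ \ge\ q/2.$$
The maximum is attained because $\Lambda\le n$. Fix a maximizer $S$, and write $\Lambda=\Lambda(S)$ and $\Pi=\Pi_u$. Then $\ell\le n^2$, and so $\Lambda\ge\mathcal A\ell R/4$.

**Lemma 4.3.** *We have $\beta(S)\ge\gamma\Lambda$ and $\ell^2/R^2\le(1+\chi)/\gamma$. If $\ell>R$, the set $\mathcal I=\{i:u^\top B_iu\le1/2\}$ satisfies $\sum_{i\in\mathcal I}D_i\ge(1-2\gamma)\Lambda$.*

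*Proof.* A perturbation $dS=S^{1/2}ES^{1/2}$ gives
$$d\log D_i=\tfrac12\operatorname{tr}\big(E(I-B_i)\big).\tag{11}$$
Let $V=\Lambda^{-1}\sum_iD_i(I-B_i)\succeq0$, so that $\beta(S)=\Lambda(1-\|V\|)$. If $\ell=R$, we may increase $\ell$ along any direction $u$. Optimality gives $u^\top Vu\le1-\gamma$ for all unit $u$, and we are done.

If $\ell>R$, we may vary $\ell$, increase $R$ and rotate $u$. These give, respectively,
$$u^\top Vu=1-\gamma,\qquad\operatorname{tr}(\Pi V)\le1-3\gamma,\qquad\Pi Vu=0.$$
Hence $\|V\|\le1-\gamma$. The first equation and Markov's inequality give the claim about $\mathcal I$.

Let $i\in\mathcal I$. Since $u^\top B_iu\ge(1+u^\top\Sigma_iu/\ell^2)^{-1}$, we have $\lambda_1(\Sigma_i)\ge\ell^2$. By the block inversion formula, $\Pi B_i\Pi\preceq(I+K_i)^{-1}$ on $u^\perp$, where
$$K_i=\frac1{R^2}\Big(\Sigma_i-\frac{\Sigma_iuu^\top\Sigma_i}{u^\top\Sigma_iu}\Big)\succeq0,\qquad\operatorname{tr}K_i\ge\frac{t_i-\lambda_1(\Sigma_i)}{R^2}\ge\frac{\ell^2}{\chi R^2}.$$
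Therefore
$$\operatorname{tr}\big(\Pi(I-B_i)\big)\ge\frac{\operatorname{tr}K_i}{1+\operatorname{tr}K_i}\ge1-\frac{\chi R^2}{\ell^2}.$$
Averaging over $i$ gives $1-3\gamma\ge1-2\gamma-\chi R^2/\ell^2$, that is, $\ell^2/R^2\le\chi/\gamma$. ∎

We next show that the data supply a comparable kernel.

**Lemma 4.4.** *With probability at least $1-\delta/2$, there is an index $j$ with $\|X_j-\mu\|\le1/10$, and two candidates starting at $X_j$ with $R\ge1$, whose kernels satisfy*
$$\|S_{\rm ball}\|\le2,\qquad\Lambda(S_{\rm ball})\le2\mathcal A,\qquad\beta(S_{\rm ball})\ge q/2,$$
$$\|S_{\rm tube}\|\lesssim L\ell^2,\qquad\Lambda(S_{\rm tube})\lesssim L\Lambda,\qquad\beta(S_{\rm tube})\gtrsim L^{-4}\Lambda.$$

*Proof.* Each of the first $q$ observations is within $1/10$ of $\mu$ with probability at least $1/2$. So $j$ exists except with probability $2^{-q}$.

A centered Gaussian vector $Y$ satisfies $\mathbb P(\|Y\|^2\le x\,\mathbb E\|Y\|^2)\le\sqrt{ex}$, by a Chernoff bound. With Markov's inequality, this gives $c\delta\le\|X_1-X_q\|\le C/\delta$ except with probability $\delta/5$. The grid of radii then approximates every number in $[1,n^2]$ from above within a factor $e^{1/L}$. Taking $k=j$ and the grid point just above $1$ gives $S_{\rm ball}$, by (10) and the definition of $\mathcal A$.

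If $\ell=R$, put $k=j$ and $S_1=S$. Otherwise let $Y_i=S^{-1/2}(X_i-\mu)$. The density of $Y_i$ multiplied by $e^{-\|y\|^2/2}$ equals $D_i$ times the density of $\mathcal N(0,I-B_i)$. By Lemma 4.3,
$$\sum_i\mathbb E\big[e^{-\|Y_i\|^2/2}\mathbf 1\{|\langle u,Y_i\rangle|\ge\tfrac12\}\big]\ge0.4\Lambda.$$
The events $\|Y_i\|^2>2L$ contribute at most $1$ to this sum. Hence, except with probability $e^{1-0.4\Lambda}\le\delta/100$, some $k$ satisfies $|\langle u,Y_k\rangle|\ge1/2$ and $\|Y_k\|^2\le2L$.

Put $\zeta=Y_k-Y_j$ and $S_1=R^2I+(X_k-X_j)(X_k-X_j)^\top$. Then
$$S^{-1/2}S_1S^{-1/2}=\Pi+(R/\ell)^2uu^\top+\zeta\zeta^\top.$$
This matrix is the identity on $\{u,\zeta\}^\perp$. On the span of $u$ and $\zeta$, the matrix $\Pi+\zeta\zeta^\top$ has determinant $\langle u,\zeta\rangle^2\ge0.16$ and trace $O(L)$. So at most two eigenvalues differ from $1$, and they lie in $[1/K,K]$ with $K=CL$. Integrating (11) along the two eigendirections gives $D_i(S_1)/D_i(S)\in[1/K,K]$.

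The number $\beta(S)$ is the largest $\beta$ with $\sum_iD_i(S)(S+\Sigma_i)^{-1}\succeq\beta S^{-1}$. It follows that
$$\|S_1\|\le K\ell^2,\qquad\Lambda(S_1)\le K\Lambda,\qquad\beta(S_1)\ge K^{-3}\gamma\Lambda.$$

Finally, round $R$ up to the grid to obtain $S_{\rm tube}$, with $S_1\preceq S_{\rm tube}\preceq e^{2/L}S_1$. By concavity of $x\mapsto\log(1+x)$,
$$D_i(S_1)\le D_i(S_{\rm tube})\le D_i(S_1)^{1-2/L}\le e^2\big(D_i(S_1)+e^{-L}\big).$$
So rounding changes all three bounds only by constant factors. ∎

### 4.4 Completing the proof

Put $\psi=(1+\chi)^{1/4}$, and recall that $q\ge CL^{10}\psi$.

If $\mathcal A\le q\psi$, Lemma 4.2 applies to the ball and gives $\rho^2\lesssim L\mathcal A/q^2\le L\psi/q$.

If $\mathcal A>q\psi$, it applies to the tube, because $\Lambda\ge\mathcal A/4$ exceeds a large multiple of $L^{10}$. This gives
$$\rho^2\lesssim\frac{L^{11}\ell^2}{\Lambda}\lesssim\frac{L^{11}\ell}{\mathcal AR}\lesssim\frac{L^{12}\psi^2}{\mathcal A}\le\frac{L^{12}\psi}q.$$

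Undoing the rescaling, $\|\widehat\mu^{\rm ms}-\mu\|^2\lesssim L^{12}\psi\,t_q/q$. By the choice of $q$,
$$\sum_{i\ge q_0}\frac1{t_i}\le\frac q{t_q}\sum_{i\le n}\frac1i\le\frac{Lq}{t_q}.$$
The upper bound in Theorem 1.2 follows. ∎

*Proof of Corollary 1.2.* Let $v=\widehat\mu^{\rm ms}-\mu$, with $\delta=0.1$. We have $\lambda_d(\Sigma_i)\ge t_i/(d\kappa)$ and $\chi\le2\kappa/d$. By subadditivity,
$$nH^2(f_{0,G_n},f_{v,G_n})\le\sum_i\min\{2,v^\top\Sigma_i^{-1}v\}\le2q_0+d\kappa\|v\|^2\sum_{i\ge q_0}\frac1{t_i}.$$
Theorem 1.2 gives the upper bound, and Theorem 1.3 gives the matching lower bounds. ∎

## 5 Conclusion and Open Problems

The univariate oracle inequality extends to every dimension for the eigenvalues of the covariances, at a cost linear in $d$. It fails for the eigenvectors, by a power of the condition number. Three questions remain.

**Efficient computation.** We know no algorithm for (2) that is polynomial in $d$. It would be valuable to attain the eigenvalue modulus efficiently for every profile.

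**The remaining regimes.** For $d\in\{2,3,4\}$, our bounds place the exponent of the price between $d/4$ and $5/4$. When $d$ grows and $\kappa\gg d$, we also do not determine its dependence on $d$.

**The compound setting.** Our upper bounds and Theorem 1.3 hold for fixed matrices $\Sigma_i$. The converse in Corollary 1.1, like the oracle lower bound invoked by Han et al. (2026), concerns i.i.d. covariances. We have not proved it for a fixed multiset of spectra.

## Appendix A. Lower Bounds: Proof of Theorem 1.3

In both parts, the first $N$ covariances are random and the remaining $n-N$ equal $n^2I$. We show that every estimator errs by a certain amount with probability at least $1/4$, while the modulus of the realized $G_n$ is smaller with high probability. Averaging then gives a fixed instance on which the estimator fails with probability at least $1/5$.

Write $P_i=\mathcal N(0,\Sigma_i)$ and $Q=\sum_{i\le n}P_i$. For every measurable $U$,
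$$nH^2(f_{0,G_n},f_{v,G_n})\ge\big(\sqrt{Q(U)}-\sqrt{Q(U-v)}\big)^2.\tag{12}$$

### A.1 Fixed dimension

In this subsection constants may depend on $d$, and "with high probability" refers to $\kappa\to\infty$. Put
$$A^2=\frac{\kappa}{C\log\kappa},\qquad w=\frac1A,\qquad\theta=\frac{\theta_0}{\log A},$$
where $\theta_0$ is a small constant chosen last. Choose the parameters as follows.

| $d$ | codimension $s$ | $p$ | $N$ |
|---|---|---|---|
| $2$ | $1$ | $1$ | $\lfloor\theta A\rfloor$ |
| $3$ | $2$ | $A^{-3/2}$ | $\lfloor\theta A^3\rfloor$ |
| $4$ | $2$ | $1$ | $\lfloor\theta A^2\rfloor$ |
| $\ge5$ | $3$ | $A^{-3/2}$ | $\lfloor\theta A^4\rfloor$ |

Let $k=d-s$ and $m=pN\asymp\theta A^{\min\{d,5\}/2}$. In every row, $N\le n$ and
$$mw^s\le\theta,\qquad Nw^s/A\le\theta\ \text{ if }p<1.\tag{13}$$

Let $\varrho^2$ have the law of $\chi^2_k+w^2$. Independently for $i\le N$:

- With probability $p$, observation $i$ is a *signal*. Then $\Sigma_i=\Gamma_i\Gamma_i^\top+w^2I$, where $\Gamma_i$ is a $d\times k$ standard Gaussian matrix.
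- Otherwise it is a *mask*. Then $\Sigma_i=\varrho^2\operatorname{diag}(A^2,1,\dots,1)$, with an independent copy of $\varrho$.

With high probability, $\max_i\|\Gamma_i\|^2\lesssim\log A$, so all condition numbers are at most $\kappa$.

**The learner.** The noise of a signal is $\Gamma_iy+wz$, with $y,z$ standard Gaussian. Given $y$, it has law $\mathcal N(0,(\|y\|^2+w^2)I)$. So the first $N$ noise vectors are marginally i.i.d. copies of $\varrho\cdot(V,z')$. Here $\varrho$, $z'\sim\mathcal N(0,I_{d-1})$ and $V\sim p\,\mathcal N(0,1)+(1-p)\mathcal N(0,A^2)$ are independent.

Let $J$ be the Fisher information for location of $V$. If $p=1$, then $J=1$. If $p=A^{-3/2}$, then, writing $\varphi_A$ for the density of $\mathcal N(0,A^2)$,
$$J\le\frac{2p^2}{1-p}\int\frac{(\varphi_1')^2}{\varphi_A}+\frac2{A^2}\lesssim p^2A+A^{-2}\lesssim A^{-2}.\tag{14}$$
Also $\mathbb E\varrho^{-2}\lesssim A$ if $k=1$, and $\mathbb E\varrho^{-2}\lesssim\log A$ if $k\ge2$. In every row of the table, $NJ\,\mathbb E\varrho^{-2}\lesssim\theta_0A^2$.

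By convexity, the laws of the data under $\mu=0$ and $\mu=he_1$ have squared Hellinger distance at most
$$\frac{h^2}4\Big(NJ\,\mathbb E\varrho^{-2}+\frac1n\Big).$$
This is at most $1/4$ for $h=cw/\sqrt{\theta_0}$. By Le Cam's method, every estimator errs by at least $h/2$ with probability at least $1/4$.

**The oracle.** We claim that there is a constant $T$, independent of $\theta_0$, such that with high probability
$$nH^2(f_{0,G_n},f_{v,G_n})\ge m/5\qquad\text{for all }\|v\|\ge Tw.\tag{15}$$
Given (15), we have $\omega_{G_n}(m/(6n))\le Tw<h/2$ for $\theta_0$ small. Since $m\gtrsim\kappa^{\min\{d,5\}/4}/\log^3\kappa$, part (a) follows.

To prove (15), condition on the labels. With high probability, the number $m'$ of signals lies in $[m/2,2m]$. Index the signals by $[m']$, and put $\alpha=1/100$. Choose a constant $R\ge1$ such that $\|z\|\le R$ and $\|\Gamma_iy+wz\|\le R$ each hold with probability at least $1-\alpha$. With $E_i=\operatorname{range}\Gamma_i$, define
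$$K_i=\{x:\|x\|\le R,\ \operatorname{dist}(x,E_i)\le Rw\}.$$
Let $K_i^+$ be the $w$-neighborhood of $K_i$. Its volume is $O(w^s)$.

Let $\mathcal T=\{|x_2|\le\tau\}$, where the constant $\tau$ is chosen so that $\mathbb E\min\{1,\tau/\|\Gamma_i^\top e_2\|\}\le\alpha$. Outside $\mathcal T$, the marginal density of a signal is $O(1)$, and the density of every mask is $O(1/A)$. We apply (12) to
$$U=\Big(\bigcup_{i\le m'}K_i\Big)\setminus(\mathcal T+v).$$

*Mass before translation.* We have $\mathbb EP_i(K_i)\ge1-2\alpha$, and $P_i(\mathcal T+v)\le\min\{1,\tau/\|\Gamma_i^\top e_2\|\}$ for all $v$. By Hoeffding's inequality, with high probability,
$$\sum_{i\le m'}P_i(K_i)\ge(1-3\alpha)m'\qquad\text{and}\qquad Q(U)\ge(1-5\alpha)m'\ \text{ for all }v.\tag{16}$$

*Mass after translation, from non-signals.* The set $U-v$ avoids $\mathcal T$ and has volume $O(m'w^s)$. The last $n-N$ observations have total density at most $1$. By (13), they and the masks contribute $O(m'(\theta+w))\le\alpha m'$ to $Q(U-v)$.

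*Mass after translation, from signals.* If $\|v\|>2R$, then $U-v$ avoids the ball of radius $R$. By (16), the signals contribute at most $3\alpha m'$.

Otherwise, take a $w$-net of $\{Tw\le\|v\|\le2R\}$ with $O(A^d)$ points, and let $v_0$ be a net point within $w$ of $v$. The contribution of signal $j$ is at most
$$P_j(K_j^+-v_0)+P_j\Big(\bigcup_{i<j}(K_i^+-v_0)\setminus\mathcal T\Big)+P_j\Big(\bigcup_{i>j}(K_i^+-v_0)\setminus\mathcal T\Big).$$
The first term is at most $\alpha+\mathbf 1\{\operatorname{dist}(v_0,E_j)\le(2R+1)w\}$. Since $E_j$ is a uniformly random proper subspace and $\|v_0\|\ge Tw$, its mean is at most $2\alpha$ for $T$ large.

Given $\Gamma_1,\dots,\Gamma_{j-1}$, the second term has conditional mean $O(m'w^s)\le\alpha$, by (13). The same holds for the third term in the reverse order. All three terms lie in $[0,1]$. Applying the Azuma–Hoeffding inequality to each of the three sums bounds the total by $7\alpha m'$, except with probability $3e^{-cm'}$. Since $m'\gtrsim\theta A$, a union bound over the net succeeds.

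Thus $Q(U-v)\le8\alpha m'$ for all $\|v\|\ge Tw$. With (12) and (16), this proves (15). ∎

### A.2 High dimension

Here constants are universal, and "with high probability" refers to $d\to\infty$. For $\kappa$ below any fixed constant, take $\Sigma_i\equiv I$. Then $\omega_{G_n}(t)\asymp\sqrt t$ for $t\le1$, while the minimax error is of order $\sqrt{d/n}$. This proves (b) in that range.

Otherwise put $w^2=10/\kappa$ and $N=\lfloor\theta d/w^2\rfloor$, for a small constant $\theta$. We may assume $w\le1/10$ and $d\le N\le d^2$. For $i\le N$, let
$$\Sigma_i=\Gamma_i\Gamma_i^\top/d+w^2I,$$
where $\Gamma_i$ is a $d\times\lfloor d/2\rfloor$ standard Gaussian matrix. With high probability $\max_i\|\Gamma_i\|\le3\sqrt d$, so all condition numbers are at most $\kappa$.

**The learner.** As before, the noise is marginally $\mathcal N(0,\varrho_i^2I)$, now with $\varrho_i^2\sim\chi^2_{\lfloor d/2\rfloor}/d+w^2$. Each $\varrho_i^2$ is at least $1/4$ except with probability $e^{-cd}$.

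Reveal the $\varrho_i$ and take the prior $\mu\sim\mathcal N(0,I)$. With high probability, the posterior is a spherical Gaussian with variance at least $1/(4N+2)$. Anderson's inequality (Anderson, 1955) states that translating a symmetric convex set cannot increase its measure under a centered Gaussian law. Hence every estimator has error at least $c\sqrt{d/N}\ge cw/\sqrt\theta$ with high probability. This exceeds $8w$ for $\theta$ small.

**The oracle.** Let $\Pi_i$ be the projection onto $(\operatorname{range}\Gamma_i)^\perp$, and put $K_i=\{x:\|\Pi_ix\|\le2w\sqrt d\}$. By Markov's inequality, $P_i(K_i)\ge3/4$.

For $j\ne i$, the lower tail of $\chi^2_{\lceil d/2\rceil}$ gives $\mathbb EP_j(K_i)\le e^{-cd}$ if $j\le N$, and $P_j(K_i)\le n^{-d/2}$ if $j>N$. So, with high probability,
$$\sum_{i\le N}\sum_{j\ne i}P_j(K_i)\le1.$$
By Anderson's inequality, the same bound holds with $K_i-v$ in place of $K_i$, for every $v$. Moreover $\mathbb E\Pi_i\succeq I/2$. The matrix Chernoff bound (Tropp, 2012) gives $\sum_{i\le N}\Pi_i\succeq0.4N\,I$ except with probability $de^{-N/100}$.

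On these events, let $\|v\|\ge8w$. The set $\mathcal I=\{i:\|\Pi_iv\|\ge\|v\|/2\}$ has at least $N/5$ elements. With $u_i=\Pi_iv/\|\Pi_iv\|$, put
$$U=\bigcup_{i\in\mathcal I}\big(K_i\cap\{|\langle u_i,x\rangle|\le2w\}\big).$$
Under $P_i$, the variable $\langle u_i,x\rangle$ has law $\mathcal N(0,w^2)$, while $\langle u_i,v\rangle\ge4w$. Hence $Q(U)\ge0.7|\mathcal I|$ and $Q(U-v)\le1+0.05|\mathcal I|$. By (12), $\omega_{G_n}(cN/n)\le8w$. Since $N\asymp d\kappa$, this proves (b). ∎

### A.3 Sharpness of Theorem 1.2

Fix $d\ge2$ and $A\ge2$, and put $p=A^{-3/2}$. Independently for each $i$, let $\Sigma_i=\operatorname{diag}(d,1,\dots,1)$ with probability $p$, and $\Sigma_i=\operatorname{diag}(A^2d,1,\dots,1)$ otherwise. For large $n$, with high probability,
$$\chi\asymp A^2\qquad\text{and}\qquad\sum_{i\ge q_0}\frac1{t_i}\gtrsim\frac{pn}d.$$
By (14), each observation carries Fisher information $O(1/(A^2d))$ about the first coordinate of $\mu$. By Le Cam's method, every estimator has, with probability at least $1/4$, squared error at least a constant multiple of
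$$\frac{A^2d}n=A^{1/2}\cdot\frac d{pn}\gtrsim\frac{\chi^{1/4}}{\sum_{i\ge q_0}1/t_i}.\qquad∎$$
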